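\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\|#1\|}

\title[A short proof of power concavity]
{A short proof of power concavity\\ for $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallo and Squassina proved that the positive solutions of
$$-\Delta_p u=a(x)u^q \quad\hbox{in $\Omega$},\qquad u=0\quad\hbox{on $\partial\Omega$},$$
are $\frac{\theta(p-1-q)}{1+\theta p}$-concave when $\Omega$ is bounded and convex,
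$q\in[0,p-1]$, and $a$ is $\theta$-concave with $\theta\geq1$. We give a short proof of
this theorem, based on a maximum principle applied directly to the solution. Neither the
operator nor the domain is regularized, and the only information used on $\partial\Omega$
is that $u$ vanishes there. No smoothness of $\partial\Omega$ or of $a$ is assumed.

The perturbed concavity theorems of the same authors follow by comparison. With one more
observation, the proof also covers every singular exponent $q<0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Some background}

Let $\Omega\subset\R^N$ be open, bounded and convex, let $p\in(1,+\infty)$, and consider
the problem
\begin{equation}\label{eq_main}
\begin{cases}
-\Delta_p u=a(x)u^q&\quad\hbox{in $\Omega$},\\
u>0&\quad\hbox{in $\Omega$},\\
u=0&\quad\hbox{on $\partial\Omega$}.
\end{cases}
\end{equation}
Solutions of \eqref{eq_main} are seldom concave, but a suitable power of them often is.
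A positive function $f$ is called \emph{$\alpha$-concave} if $f^\alpha$ is concave
(for $0<\alpha<+\infty$), if $\log f$ is concave (for $\alpha=0$), or if $f$ is constant
(for $\alpha=+\infty$).

For $p=2$ and constant $a$, the first results are the $\frac12$-concavity of the planar
torsion function \cite{MaLi71} and the log-concavity of the first eigenfunction
\cite{BrLi76}. Concavity maximum principles were then introduced in \cite{Kor83,CaSp82}.
Kennington \cite{Ken85} refined them, and so reached the exponents $q\in(0,1)$ and power
concave sources. For general $p$ and constant $a$, the cases $q=0$ and $q=p-1$ are due to
Sakaguchi \cite{Sak87}, and more general nonlinearities are treated in \cite{BMS22}. The
theorem for all $p>1$, all $q\in[0,p-1]$ and power concave weights is the main result of
Gallo and Squassina \cite[Theorem 1.4]{GaSq25}.

A maximum principle proof meets two obstacles. The solution need not be twice
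differentiable at its critical points, and the failure of concavity may be largest at a
configuration which includes boundary points. In \cite{Sak87,BMS22,GaSq25} the first
obstacle is removed by regularizing the operator in a way that respects the concavity
structure, and by proving estimates which are uniform in the regularization. The second
is removed by Hopf's lemma and by a study of the Hessian near a smooth, strongly convex
boundary. General domains are reached by a further approximation, a step developed in
\cite{GPS26} for arbitrary convex domains and less regular data.

Viscosity methods avoid the regularization. We mention the convex envelope method of
Alvarez, Lasry and Lions \cite{ALL97}, Juutinen's maximum principle for singular equations
\cite{Juu10}, and the Minkowski convolutions of \cite{ILS19}. They rest on the calculus
of semijets, and boundary contact is excluded by an additional condition, typically an
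infinite slope of the relevant power of $u$. For the linear eigenvalue problem, a short
proof by sup-convolution was recently given in \cite{BCR26}.

The closest work to the present one is by Chau and Weinkove \cite{ChWe26}. They prove
that power concavity is preserved by the flow $u_t=\Delta_pu$, $p>2$, using a penalized
three-point maximum principle. They compute classically where the gradient is nonzero,
use the viscosity formulation where it vanishes, and exclude boundary points through the
nondegeneracy of the pressure.

\subsection{Main results}

Our purpose is to give a short proof of the following theorem. For $q\geq0$, a solution
of \eqref{eq_main} is a weak solution in $W^{1,p}_0(\Omega)$.

\begin{theorem}[Exact concavity]\label{thm_exact}
Let $\Omega\subset\R^N$ be open, bounded and convex, $p\in(1,+\infty)$ and $q\in[0,p-1]$.
Let $a:\Omega\to(0,+\infty)$ be $\theta$-concave for some $\theta\in[1,+\infty]$. Then
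every solution of \eqref{eq_main} is $\gamma$-concave, where
\begin{equation}\label{eq_gamma}
\gamma:=\frac{\theta(p-1-q)}{1+\theta p}\quad\hbox{if $\theta<+\infty$},\qquad
\gamma:=\frac{p-1-q}{p}\quad\hbox{if $\theta=+\infty$}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.4]{GaSq25}, without the hypotheses $\partial\Omega\in C^{1,\alpha}$
and $a\in C^{1,\alpha}_{loc}(\Omega)$ made there.

Combined with a comparison principle, Theorem \ref{thm_exact} also gives the two
perturbation results \cite[Theorems 1.8 and 1.10]{GaSq25}, with explicit constants (see
Remark \ref{rem_pert}). We write
$$\mathcal C_v(x,y,\lambda):=\lambda v(x)+(1-\lambda)v(y)-v\big(\lambda x+(1-\lambda)y\big).$$

\begin{theorem}[Perturbed concavity]\label{thm_pert}
Let $\Omega\subset\R^N$ be open, bounded and convex, $p\in(1,+\infty)$, $q\in[0,p-1)$ and
$\gamma:=\frac{p-1-q}{p}$. Let $a\in L^\infty(\Omega)$ and let $u$ solve \eqref{eq_main}.
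Then
\begin{equation}\label{eq_pert1}
\mathcal C_{u^\gamma}\leq\norm{u}_\infty^\gamma\,\frac{\osc(a)}{\sup_\Omega a}
\quad\hbox{in $\overline\Omega\times\overline\Omega\times[0,1]$}.
\end{equation}
If $u_\infty$ solves \eqref{eq_main} with a constant weight $a_\infty>0$, then
$u_\infty^\gamma$ is concave and
\begin{equation}\label{eq_pert2}
\norm{u^\gamma-u_\infty^\gamma}_\infty\leq\norm{u_\infty}_\infty^\gamma\,
\frac{\norm{a-a_\infty}_\infty}{a_\infty}.
\end{equation}
\end{theorem}

The proof of Theorem \ref{thm_exact} extends to singular equations. For constant $a$,
the next statement is known when $p=2$ \cite{BGP99} and when $q\in[-1,0)$
\cite{GaSq25,GPS26}. The case $q<-1$, $p\neq2$ is listed as open in \cite{GPS26}.

\begin{theorem}[Singular equations]\label{thm_sing}
Let $\Omega$, $p$, $a$, $\theta$ be as in Theorem \ref{thm_exact} and let $q<0$. Suppose
that $u\in W^{1,p}_{loc}(\Omega)\cap C(\overline\Omega)$ satisfies \eqref{eq_main}, the
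equation being understood in the sense of distributions. Then $u$ is $\gamma$-concave,
with $\gamma$ as in \eqref{eq_gamma}.
\end{theorem}

Let us describe the argument and the origin of its ingredients. Put $v=u^\gamma$. As in
\cite{ALL97}, we compare $v$ with the convex combinations $t=\sum_i\lambda_iv(x_i)$ of its
values. The comparison is made at a point $z$ which is tied to $y=\sum_i\lambda_ix_i$
only by a penalization. Each of the two obstacles then takes a few lines.
\begin{itemize}
\item \emph{Critical points do not occur.} The penalization is $|y-z|^k$ with
$k>\frac p{p-1}$, a choice familiar from the viscosity theory of the $p$-Laplacian
\cite{OhSa97,JLM01}. Since $a u^q>0$, an explicit barrier at $z$ forces $y\neq z$ at a
maximum. The gradient is then nonzero at all the interior points involved, and the
computation is classical.
\item \emph{Boundary points need not be excluded.} We move each $x_i$ with a speed
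proportional to $v(x_i)$. Moving the points at different speeds is Kennington's idea
\cite{Ken85}, and these particular speeds are used in \cite{ChWe26}. Our observation,
which we have not found elsewhere, is that a boundary point has speed zero. It stays where
it is and drops out of the computation.
\end{itemize}
With these speeds, the structure condition on the equation reduces to Jensen's inequality
for $s\mapsto s^{1/\theta}$. The endpoint $q=p-1$ follows by letting $q\nearrow p-1$ and
using Picone's identity \cite{AlHu98}. Apart from elementary facts, the only results we
quote are the classical ones in Proposition \ref{prop_reg}.

\medskip
\noindent\textbf{Outline of the paper:} Section \ref{sec_prelim} contains the regularity
statements, the barrier, and the equation for $v$. Theorem \ref{thm_exact} is proved in
Section \ref{sec_exact}, and Theorems \ref{thm_pert} and \ref{thm_sing} in Section
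\ref{sec_further}. Two standard lemmas are proved in Appendix \ref{sec_app}.

\medskip
\noindent\textbf{Notations:} $\Omega$ is always open, bounded and convex, and
$p':=\frac p{p-1}$. Suprema and infima of $a$ are essential ones, and
$\osc(a):=\sup_\Omega a-\inf_\Omega a$. Symmetric matrices are ordered as quadratic forms.

\section{Preliminary properties}\label{sec_prelim}

A positive concave function on $\Omega$ is bounded and locally Lipschitz. Hence so is
every weight $a$ allowed in Theorem \ref{thm_exact}.

\begin{proposition}[Classical regularity]\label{prop_reg}
The following facts hold.
\begin{itemize}
\item[(i)] Let $a\in L^\infty(\Omega)$ and $q\in[0,p-1]$, and let $u\in W^{1,p}_0(\Omega)$
be a nonnegative weak solution of $-\Delta_pu=au^q$. Then $u\in C(\overline\Omega)$ and
$u=0$ on $\partial\Omega$. If $a\geq0$ and $u\not\equiv0$, then $u>0$ in $\Omega$.
\item[(ii)] Let $a$ be locally Lipschitz and $q\in\R$, and let
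$u\in W^{1,p}_{loc}(\Omega)\cap C(\Omega)$ be a positive weak solution of
$-\Delta_pu=au^q$. Then $u\in C^1(\Omega)$, and $u$ is of class $C^2$ in the open set
$\{\nabla u\neq0\}$.
\end{itemize}
\end{proposition}

For (i) see \cite[Chapter 4]{LaUr68} and \cite{Tru67}. Continuity at the boundary needs
only the exterior cone condition, which holds for convex sets, and positivity follows from
the weak Harnack inequality. In (ii), $u\in C^{1,\beta}_{loc}(\Omega)$ by
\cite{Dib83,Tol84}. Near a noncritical point the equation is then uniformly elliptic, with
smooth structure and Lipschitz right-hand side, so $u$ is $C^2$ there
\cite[Chapter 4]{LaUr68}.

We also use the \emph{weak comparison principle}. Let $D$ be bounded and open and let
$w_1,w_2\in W^{1,p}(D)$. If $-\Delta_pw_1\leq-\Delta_pw_2$ in $D$ and
$(w_1-w_2)_+\in W^{1,p}_0(D)$, then $w_1\leq w_2$, as one sees by testing with
$(w_1-w_2)_+$. It implies that a solution cannot be touched from below by a very flat
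function.

\begin{lemma}\label{lem_flat}
Let $a>0$ and $u$ be as in Proposition \ref{prop_reg}(ii), and let $v=u^\gamma$ with
$\gamma>0$. Let $z\in\Omega$, $C>0$ and $k>p'$. Then the inequality
$v(x)\geq v(z)-C|x-z|^k$ cannot hold for all $x$ near $z$.
\end{lemma}

\begin{proof}
Suppose that it does. The map $s\mapsto s^{1/\gamma}$ is increasing and Lipschitz near
$v(z)>0$. Hence there are $C',c>0$ such that, near $z$,
$$u(x)\geq u(z)-C'|x-z|^k\qquad\hbox{and}\qquad a u^q\geq Nc^{p-1}.$$
For small $r>0$ set
$$\psi(x):=u(z)-C'r^k+\frac c{p'}\big(r^{p'}-|x-z|^{p'}\big).$$
We have $|\nabla\psi|^{p-2}\nabla\psi=-c^{p-1}(x-z)$, so
$-\Delta_p\psi=Nc^{p-1}\leq-\Delta_pu$ in $B_r(z)$. Moreover $\psi\leq u$ on
$\partial B_r(z)$. By comparison $\psi(z)\leq u(z)$, that is,
$\frac c{p'}r^{p'}\leq C'r^k$. This is false for small $r$.
\end{proof}

Finally, let $q<p-1$ and $\theta\in[1,+\infty)$, and set
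\begin{equation}\label{eq_notation}
\omega:=\frac1\theta\in(0,1],\qquad b:=a^\theta,\qquad
\gamma=\frac{p-1-q}{p+\omega},\qquad v:=u^\gamma,\qquad A:=(p-1)\frac{1-\gamma}{\gamma}.
\end{equation}
Then $|\nabla u|^{p-2}\nabla u=\gamma^{1-p}v^A|\nabla v|^{p-2}\nabla v$. Therefore, in
$\{\nabla v\neq0\}$,
$$-\gamma^{1-p}v^{A-1}\big(v\,\Delta_pv+A|\nabla v|^p\big)=-\Delta_pu=b^\omega v^{q/\gamma}.$$
Since $\frac q\gamma-(A-1)=p-\frac{p-1-q}\gamma=-\omega$, this reads
\begin{equation}\label{eq_v}
-v\,\Delta_pv=A|\nabla v|^p+\gamma^{p-1}\Big(\frac bv\Big)^{\omega}
\quad\hbox{in $\{\nabla v\neq0\}$}.
\end{equation}

\section{Exact concavity}\label{sec_exact}

\subsection{The subhomogeneous case}\label{sec_sub}

\begin{proof}[Proof of Theorem \ref{thm_exact} for $q<p-1$]
A constant weight is $\theta$-concave for every $\theta$, and pointwise limits of concave
functions are concave. So we may assume $\theta<+\infty$ and use the notation
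\eqref{eq_notation}; in particular $b$ is concave. Let $K\subset\overline\Omega\times\R$
be the convex hull of the graph of $v\in C(\overline\Omega)$. It is compact. Suppose that
$v$ is not concave, so that
$$\sigma:=\max_{(y,t)\in K}\big(t-v(y)\big)>0.$$

\smallskip
\textbf{Step 1: penalization.}
Fix $k>p'$. For $n\in\mathbb N$, let $(y_n,t_n,z_n)$ be a maximum point on
$K\times\overline\Omega$ of
$$\Phi_n(y,t,z):=t-v(z)-n|y-z|^k.$$
The maximum is at least $\sigma$, so $t_n\geq v(z_n)+\sigma$ and
$n|y_n-z_n|^k\leq\max v$. Along a subsequence, $y_n$ and $z_n$ have a common limit $y_*$,
and $t_n\to t_*>v(y_*)\geq0$. Since $(y_*,t_*)\in K$ and $v=0$ on $\partial\Omega$, the
point $y_*$ is a convex combination of points of $\overline\Omega$ in which some point of
$\Omega$ has positive weight. Thus $y_*\in\Omega$, where $b$ and $v$ are positive and
continuous. We can therefore fix a large $n$ and, dropping the index, we have
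\begin{equation}\label{eq_choice}
y,z\in\Omega,\qquad t>v(z),\qquad\frac{b(y)}t<\frac{b(z)}{v(z)}.
\end{equation}
Write $(y,t)$ as a finite convex combination
$$(y,t)=\sum_i\lambda_i\big(x_i,v(x_i)\big),\qquad x_i\in\overline\Omega,\quad\lambda_i>0,$$
and let $I:=\{i\mid x_i\in\Omega\}$.

\smallskip
\textbf{Step 2: first variation.}
If $y=z$, maximality in the last variable gives $v(x)\geq v(z)-n|x-z|^k$ for all
$x\in\Omega$, contrary to Lemma \ref{lem_flat}. So $y\neq z$. Varying $z$ alone, and then
each $x_i$ with $i\in I$ alone, we find
$$\nabla v(z)=\nabla v(x_i)=\xi:=nk|y-z|^{k-2}(y-z)\neq0\qquad\hbox{for $i\in I$}.$$
Hence $v$ is $C^2$ near each of these points. At all of them
$\Delta_pv=\operatorname{tr}(QD^2v)$, with the same positive definite matrix
$$Q:=|\xi|^{p-2}\,\mathrm{Id}+(p-2)|\xi|^{p-4}\,\xi\otimes\xi,$$
and \eqref{eq_v} takes the form
\begin{equation}\label{eq_G}
-v\,\Delta_pv=G\Big(\frac bv\Big),\qquad G(s):=A|\xi|^p+\gamma^{p-1}s^\omega.
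\end{equation}
The function $G$ is concave and strictly increasing on $(0,+\infty)$.

\smallskip
\textbf{Step 3: second variation.}
Set $\rho_i:=v(x_i)/t$. Then $\rho_i=0$ for $i\notin I$, and
$\sum_{i\in I}\lambda_i\rho_i=1$. For small $h\in\R^N$, replace every $x_i$ by
$x_i+\rho_ih$, and $z$ by $z+h$. The boundary points do not move, so this variation is
admissible. The point $y$ becomes $y+h$, so the penalization does not change. Therefore
$$h\mapsto\sum_{i\in I}\lambda_iv(x_i+\rho_ih)-v(z+h)$$
has a local maximum at $h=0$, and $\sum_{i\in I}\lambda_i\rho_i^2D^2v(x_i)\leq D^2v(z)$.
Multiplying by $Q$ and taking the trace, we get
$\sum_{i\in I}\lambda_i\rho_i^2\Delta_pv(x_i)\leq\Delta_pv(z)$. We multiply this by $-t$
and use $t\rho_i=v(x_i)$ and \eqref{eq_G}:
\begin{equation}\label{eq_key}
\frac t{v(z)}\,G\Big(\frac{b(z)}{v(z)}\Big)\leq
\sum_{i\in I}\lambda_i\rho_i\,G\Big(\frac{b(x_i)}{v(x_i)}\Big).
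\end{equation}

\smallskip
\textbf{Step 4: conclusion.}
Let $\ell$ be an affine function with $\ell\geq b$ in $\Omega$ and $\ell(y)=b(y)$. Since
$\ell\geq0$ on $\overline\Omega$, we have
$\sum_{i\in I}\lambda_ib(x_i)\leq\sum_i\lambda_i\ell(x_i)=b(y)$. Jensen's inequality with
weights $\lambda_i\rho_i$, followed by \eqref{eq_choice}, gives
\begin{equation}\label{eq_jensen}
\sum_{i\in I}\lambda_i\rho_i\,G\Big(\frac{b(x_i)}{v(x_i)}\Big)
\leq G\Big(\frac1t\sum_{i\in I}\lambda_ib(x_i)\Big)
\leq G\Big(\frac{b(y)}t\Big)<G\Big(\frac{b(z)}{v(z)}\Big).
\end{equation}
As $t>v(z)$, inequalities \eqref{eq_key} and \eqref{eq_jensen} force
\begin{equation}\label{eq_negative}
G\Big(\frac{b(z)}{v(z)}\Big)<0.
\end{equation}
But $q\geq0$ implies $\gamma<1$, hence $A>0$ and $G>0$. This contradiction shows that $v$
is concave.
\end{proof}

\subsection{Weighted eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm_exact} for $q=p-1$]
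We must show that $\log u$ is concave. For $r\in(1,p)$, the direct method gives a
minimizer $w_r\geq0$ for
$$\mu_r:=\min\Big\{\int_\Omega|\nabla w|^p\;\Big|\;w\in W^{1,p}_0(\Omega),\
\int_\Omega a|w|^r=1\Big\}>0.$$
It solves $-\Delta_pw_r=\mu_r\,a\,w_r^{r-1}$, and it is positive by Proposition
\ref{prop_reg}(i). By Section \ref{sec_sub}, applied with the weight $\mu_ra$, a positive
power of $w_r$ is concave. Hence $\log w_r$ is concave.

Taking a multiple of $u$ as a competitor, and then testing \eqref{eq_main} with $u$, we
obtain
$$\limsup_{r\to p}\mu_r\leq\frac{\int_\Omega|\nabla u|^p}{\int_\Omega au^p}=1.$$
So, along a sequence $r\to p$, the functions $w_r$ converge to some $w\geq0$ weakly in
$W^{1,p}_0(\Omega)$, strongly in $L^p(\Omega)$ and almost everywhere. Since
$w_r^r\leq1+w_r^p$, the constraint passes to the limit, and
$$\int_\Omega|\nabla w|^p\leq1=\int_\Omega aw^p.$$
By Lemma \ref{lem_picone}, $w=cu$ with $c>0$. Consequently
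$u(\frac{x+y}2)^2\geq u(x)u(y)$ for almost every $(x,y)\in\Omega\times\Omega$. Since $u$
is continuous, $\log u$ is concave.
\end{proof}

\section{Further results}\label{sec_further}

\subsection{Perturbed concavity}

\begin{proof}[Proof of Theorem \ref{thm_pert}]
Let $m:=\max\{\inf_\Omega a,0\}$ and $M:=\sup_\Omega a$. Testing \eqref{eq_main} with $u$
shows that $M>0$. Let $u_1$ be the solution with weight $1$, which exists by minimization
and is unique by Lemma \ref{lem_comp}. Put $v:=u^\gamma$ and $v_1:=u_1^\gamma$; the latter
is concave by Theorem \ref{thm_exact}.

For $c>0$, the function $c^{-1/(p-1-q)}u$ solves \eqref{eq_main} with weight $a/c$. We
apply Lemma \ref{lem_comp} with $c=M$ and, if $m>0$, with $c=m$. This gives
\begin{equation}\label{eq_sandwich}
m^{1/p}v_1\leq v\leq M^{1/p}v_1.
\end{equation}
Hence
$$v\big(\lambda x+(1-\lambda)y\big)\geq m^{1/p}\big(\lambda v_1(x)+(1-\lambda)v_1(y)\big)
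\geq\Big(\frac mM\Big)^{1/p}\big(\lambda v(x)+(1-\lambda)v(y)\big),$$
while $u_\infty^\gamma=a_\infty^{1/p}v_1$ gives
$$\Big(\frac m{a_\infty}\Big)^{1/p}u_\infty^\gamma\leq v\leq
\Big(\frac M{a_\infty}\Big)^{1/p}u_\infty^\gamma.$$
Now $|s^{1/p}-1|\leq|s-1|$ for $s\geq0$. Moreover $M-m\leq\osc(a)$, and both $m$ and $M$
are within $\norm{a-a_\infty}_\infty$ of $a_\infty$. Estimates \eqref{eq_pert1} and
\eqref{eq_pert2} follow.
\end{proof}

\begin{remark}\label{rem_pert}
For $q=0$, \cite[Theorem 1.8]{GaSq25} bounds the left side of \eqref{eq_pert2} by
$C\norm{a-a_\infty}_\infty^\kappa$ for some $\kappa\in(0,1)$, with $C$ depending on
$\norm{a}_\infty$. This follows from \eqref{eq_pert2}, because
$\norm{a-a_\infty}_\infty\leq\norm{a}_\infty+a_\infty$. In \cite[Theorem 1.10]{GaSq25} the
coefficient of $\osc(a)$ is at least
$2C_{p,q}(\norm{u}_\infty/\inf_{\Omega_\delta}u)^\gamma/\sup_\Omega a$, where $C_{p,q}>0$
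and $\Omega_\delta$ is the set of points of $\Omega$ farther than a small $\delta$ from the
boundary. For all small $\delta$ this exceeds the coefficient in \eqref{eq_pert1}.
\end{remark}

\subsection{Singular equations}

\begin{proof}[Proof of Theorem \ref{thm_sing}]
Continuity up to the boundary is now a hypothesis, while Proposition \ref{prop_reg}(ii),
Lemma \ref{lem_flat} and \eqref{eq_v} hold for every $q<p-1$. The argument of Section
\ref{sec_sub} therefore applies unchanged up to and including \eqref{eq_negative}. Only
its last line needs to be replaced, because $A$ may be negative.

Let $i\in I$, and replace $x_i$ by the two points $x_i\pm h$, each with weight
$\lambda_i/2$. This leaves $y$ unchanged, so maximality gives
$v(x_i+h)+v(x_i-h)\leq2v(x_i)$ for small $h$. Thus $D^2v(x_i)\leq0$, and by \eqref{eq_G}
$$G\Big(\frac{b(x_i)}{v(x_i)}\Big)=-v(x_i)\operatorname{tr}\big(QD^2v(x_i)\big)\geq0.$$
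Now \eqref{eq_jensen} yields $G(b(z)/v(z))>0$, which contradicts \eqref{eq_negative}.
\end{proof}

\appendix

\section{Two facts on the \texorpdfstring{$p$}{p}-Laplacian}\label{sec_app}

Both lemmas are known; see \cite{AlHu98} for the first and \cite{BPZ22} for the second.
Only the first is needed for Theorem \ref{thm_exact}, and only when $q=p-1$.

\subsection{Simplicity of the first eigenvalue}

\begin{lemma}\label{lem_picone}
Let $a$ be as in Theorem \ref{thm_exact} and let $u$ solve \eqref{eq_main} with $q=p-1$.
If $w\in W^{1,p}_0(\Omega)$ and $\int_\Omega|\nabla w|^p\leq\int_\Omega a|w|^p$, then $w$
is a constant multiple of $u$.
\end{lemma}

\begin{proof}
For $\varphi\in W^{1,p}_0(\Omega)$ put $\eta:=\varphi\nabla u/u$ and
$$P(\varphi):=|\nabla\varphi|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot(\nabla\varphi-\eta).$$
By strict convexity of $|\cdot|^p$ we have $P(\varphi)\geq0$, with equality only where
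$\nabla\varphi=\eta$. If $\varphi\in C^\infty_c(\Omega)$, then
$|\varphi|^pu^{1-p}\in C^1_c(\Omega)$ and
$$P(\varphi)=|\nabla\varphi|^p-|\nabla u|^{p-2}\nabla u\cdot\nabla\big(|\varphi|^pu^{1-p}\big).$$
The equation therefore gives
$\int_\Omega P(\varphi)=\int_\Omega|\nabla\varphi|^p-\int_\Omega a|\varphi|^p$. Let such
$\varphi$ tend to $w$ in $W^{1,p}_0(\Omega)$, with $\varphi\to w$ and
$\nabla\varphi\to\nabla w$ almost everywhere. Fatou's lemma yields
$\int_\Omega P(w)\leq0$. Hence $\nabla w=w\nabla u/u$, that is, $\nabla(w/u)=0$ in the
connected set $\Omega$.
\end{proof}

\subsection{Comparison principle}

\begin{lemma}\label{lem_comp}
Let $q\in[0,p-1)$, and let $w_1,w_2\in W^{1,p}_0(\Omega)\cap C(\overline\Omega)$ be
positive in $\Omega$. If $-\Delta_pw_1\leq w_1^q$ and $-\Delta_pw_2\geq w_2^q$ in
$\Omega$, then $w_1\leq w_2$.
\end{lemma}

\begin{proof}
Assume $0\in\Omega$ and let $s>1$. The function $\tilde w(x):=s^{p/(p-1-q)}w_2(x/s)$ is
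positive and satisfies $-\Delta_p\tilde w\geq\tilde w^q$ in
$s\Omega\supset\overline\Omega$. Let
$\tau:=\max_{\overline\Omega}(w_1/\tilde w)\in(0,+\infty)$. Then
$$-\Delta_pw_1\leq\tau^q\tilde w^q\leq-\Delta_p\big(\tau^{q/(p-1)}\tilde w\big)
\quad\hbox{in $\Omega$},$$
so $w_1\leq\tau^{q/(p-1)}\tilde w$ by the weak comparison principle. Thus
$\tau\leq\tau^{q/(p-1)}$, which means $\tau\leq1$. It remains to let $s\to1$.
\end{proof}

\end{document}
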